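\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Klc}{\mathcal Kl}
\newcommand{\Gb}{\mathbf G}
\newcommand{\Hb}{\mathbf H}
\newcommand{\Bb}{\mathbf B}
\newcommand{\Tb}{\mathbf T}
\newcommand{\Ub}{\mathbf U}
\newcommand{\Sbf}{\mathbf S}
\newcommand{\gf}{\mathfrak g}
\newcommand{\hf}{\mathfrak h}
\newcommand{\kf}{\mathfrak k}
\newcommand{\nf}{\mathfrak n}
\newcommand{\tf}{\mathfrak t}
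\newcommand{\uf}{\mathfrak u}
\newcommand{\slf}{\mathfrak{sl}}
\newcommand{\spf}{\mathfrak{sp}}
\newcommand{\geom}{\mathrm{geom}}
\newcommand{\arith}{\mathrm{arith}}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\title{Integral monodromy of Kloosterman sheaves by counting unipotent elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Perret-Gentil's theorem that the Kloosterman sheaf
of rank $n$ has maximal integral $\ell$-adic monodromy once $\ell$ exceeds a
constant depending only on $n$. The original proof goes through the maximal
subgroups of finite classical groups and the structure of finite simple linear
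groups. We replace these by a count of the products of a regular unipotent
element with a diagonal element. The statement needs a correction when $n$ is
odd and the residue degree is even. The groups are then unitary, and the same
proof determines them.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Kloosterman sheaves}

Fix an odd prime $p$, a power $q$ of $p$ and an integer $n\ge2$. With
$\psi(x)=\exp(2\pi i\tr_{\F_q/\F_p}(x)/p)$, the normalized hyper-Kloosterman
sums are
\[
\Kl_{n,q}(a)=\frac{(-1)^{n-1}}{q^{(n-1)/2}}
\sum_{\substack{x_1,\dots,x_n\in\F_q^\times\\ x_1\cdots x_n=a}}
\psi(x_1+\dots+x_n)\qquad(a\in\F_q^\times).
\]
Let $\ell\ne p$ be a prime. Deligne showed that these sums, and their analogues
over the finite extensions of $\F_q$, are the Frobenius traces of a lisse
$\ell$-adic sheaf $\Klc_n$ on $\mathbb G_m/\F_q$ which has rank $n$ and is pure
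of weight $0$ (see \cite[Theorem 4.1.1]{Kat88}). By \cite[Chapter 11]{Kat88},
its monodromy is Zariski-dense in $\SL_n$ for $n$ odd and in $\Symp_n$ for $n$
even. This governs the distribution of the sums in $\C$. To understand them
modulo a prime, one needs the monodromy group itself rather than its Zariski
closure.

\subsection{Integral monodromy groups}

Let $\lambda$ be an $\ell$-adic valuation on one of the rings
\begin{equation}\label{eq:O}
\Oc=\Z[\zeta_{4p}]\ \text{ if }\ell\equiv1\ (\mathrm{mod}\ 4),\qquad
\Oc=\Z[\zeta_p]\ \text{ if $n$ is odd or }p\equiv1\ (\mathrm{mod}\ 4).
\end{equation}
In both cases the completion is $\Oc_\lambda=\Z_\ell[\zeta_p]$. It has
uniformizer $\ell$, and the degree $f=[\F_\lambda:\F_\ell]$ of its residue
field is the order of $\ell$ modulo $p$. Deligne's construction works over
$\Oc_\lambda$ and gives a continuous representation
\[
\rho:\pi_1(\mathbb G_m/\F_q)\to\GL_n(\Oc_\lambda),
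\]
whose reduction modulo $\ell$ we denote by $\hat\rho$. Let $G_\arith$ be the
image of $\rho$, and let $G_\geom\le G_\arith$ be the image of the geometric
fundamental group.

\begin{notation}
The condition $\ell\gg_n1$ means that $\ell$ exceeds a constant depending on
$n$ alone. If $f$ is even, $\Oc_\lambda$ has a unique automorphism
$x\mapsto\bar x$ of order $2$. We then write
$\SU_n(\Oc_\lambda)\le\SL_n(\Oc_\lambda)$ and
$\SU_n(\F_\lambda)\le\SL_n(\F_\lambda)$ for the stabilizers of a perfect
hermitian form and of its reduction.
\end{notation}

\begin{theorem}\label{thm:main}
Suppose that $p\nmid n$, that $\ell\gg_n1$, and that $\lambda$ is an
$\ell$-adic valuation on a ring \eqref{eq:O} with $(f,n)=1$. Then
\begin{equation}\label{eq:main}
G_\geom=G_\arith=
\begin{cases}
\Symp_n(\Oc_\lambda)&:n\text{ even},\\
\SL_n(\Oc_\lambda)&:n\text{ odd},\ f\text{ odd},\\
\SU_n(\Oc_\lambda)&:n\text{ odd},\ f\text{ even}.
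\end{cases}
\end{equation}
The geometric and arithmetic monodromy groups of $\hat\rho$ are both equal to
$\Symp_n(\F_\lambda)$, $\SL_n(\F_\lambda)$ or $\SU_n(\F_\lambda)$,
respectively.
\end{theorem}

\begin{remark}\label{rem:correction}
This is the main theorem of Perret-Gentil \cite{PG18}, under the same
hypotheses, except that the group stated there in the third case is
$\SL_n(\Oc_\lambda)$. That statement is false, because purity forces an
invariant hermitian form (Lemma \ref{lem:unitary}). For example, it fails for
$n=3$, $p=5$ and every prime $\ell\equiv9\pmod{20}$. The gap is in case (3) of
\cite[Section 5]{PG18}, where a representation isomorphic to its conjugate dual
is taken to be defined over the subfield of index $2$. The other two cases,
which include all $\lambda$ of degree $1$, are unaffected.
\end{remark}

\section{Existing results}

\subsection{The results of Gabber, Nori, Larsen and Hall}

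For $f=1$, Gabber obtained \eqref{eq:main} when $\ell$ is large in terms of
both $n$ and $p$ \cite[Chapter 12]{Kat88}; see also Nori \cite{Nor87}. Larsen's
work on compatible systems \cite{Lar95} yields a set of primes of density one,
again depending on $p$ (see \cite[Section 5]{PG17}). For $n=2$ and $f=1$, one
can use results on groups containing a transvection, such as Hall's
\cite{Hal08}. Nori's description of the subgroups of $\GL_m(\F_\ell)$ needs
$\ell\gg_m1$. Applied with $m=nf$, it does not give Theorem \ref{thm:main},
since $f$ is unbounded.

\subsection{The proof of Perret-Gentil}

A bound independent of $p$ was first obtained in \cite{PG18}, and we know of no
other proof in the literature. The argument runs through the maximal subgroups
of $\SL_n(\F_\lambda)$ and $\Symp_n(\F_\lambda)$, following Aschbacher and
Kleidman--Liebeck. The almost simple ones are reduced to groups of Lie type in
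characteristic $\ell$, by the classification of finite simple groups or by
\cite[Theorem 0.2]{LP11}. These are then treated with theorems of Liebeck,
Seitz--Testerman and Suprunenko on modular representations. We use none of
these results.

\subsection{The work of Larsen--Pink}

By \cite[Theorem 0.5]{LP11}, a sufficiently general finite subgroup of a simple
algebraic group is essentially a finite group of Lie type; Bajpai and Dona
\cite{BD24} give an explicit version. The proof rests on an estimate for the
number of elements of the subgroup on an arbitrary subvariety
\cite[Theorem 4.2]{LP11}. It then constructs minimal unipotent elements, a
finite field and a Frobenius map \cite[Sections 7--11]{LP11}. Theorem
\ref{thm:gen} below is close to a special case of their result, but we prove it
directly, without this estimate or these constructions.

\section{Strategy and generation theorem}

From now on $\ell>2n$ and $K=\overline\F_\ell$. The truncated series $\log$ and
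$\exp$ are then inverse bijections between unipotent and nilpotent $n\times n$
matrices. We call such a matrix \emph{regular} if it has a single Jordan block.
It then stabilizes exactly one subspace of each dimension.

\subsection{The generation theorem}\label{sec:gen}

Let $k\subset K$ be the field with $\ell^d$ elements. Let $\Gb$ be one of the
algebraic groups $\SL_n$, $\Symp_n$, $\SU_n$ over $k$, and let $\gf$ be its Lie
algebra over $k$. The standard representation identifies $\Gb(K)$ with
$\SL_n(K)$ or $\Symp_n(K)$, and $\gf_K=\gf\otimes_kK$ with $\slf_n(K)$ or
$\spf_n(K)$. We take the symplectic form to be antidiagonal with entries
$\pm1$.

\begin{theorem}\label{thm:gen}
Let $\Gamma\le\Gb(k)$ contain a regular unipotent element $u$. Assume that the
$\Gamma$-conjugates of $\log u$ span $\gf$ over $\F_\ell$. If $\ell\gg_n1$,
then $\Gamma=\Gb(k)$.
\end{theorem}

The idea of the proof, given in Section \ref{sec:proofgen}, is as follows. Make
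$u$ upper triangular, and let $T$ be the diagonal part of the upper triangular
subgroup of $\Gamma$. Then $\Gamma$ has at least about $|\Gamma|/|T|$ regular
unipotent elements, and their products with $T$ fill a positive proportion of
$\Gamma$. If two simple roots, or Frobenius twists of them, agreed on $T$, all
these products would lie on a hypersurface. The spanning hypothesis forbids
this. So $T$ separates the simple roots and their twists, and the
$T$-conjugates of $u$ generate a full Sylow $\ell$-subgroup of $\Gb(k)$.

For Kloosterman sheaves, the spanning hypothesis is a question about Lie
algebras, settled in Section \ref{sec:proofmain} by the local monodromy. The
same hypothesis lifts the conclusion from $\F_\lambda$ to $\Oc_\lambda$.

\subsection{Frobenius twists}

For a matrix $X$ over $K$, let $X^{(j)}$ be obtained by raising its entries to
the power $\ell^j$. Let $\mathfrak a_K\subset M_n(K)$ be a Lie algebra defined
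over $\F_\ell$, and let $\mathfrak a\subset\mathfrak a_K$ be any $k$-form of
it, for instance $\gf\subset\gf_K$. Then
\begin{equation}\label{eq:twist}
\mathfrak a\otimes_{\F_\ell}K\longrightarrow(\mathfrak a_K)^d,\qquad
X\otimes c\longmapsto\big(cX^{(j)}\big)_{0\le j<d}
\end{equation}
is an isomorphism of Lie algebras. Indeed $k\otimes_{\F_\ell}K\cong K^d$, and
each twist of a $k$-basis of $\mathfrak a$ is a $K$-basis of $\mathfrak a_K$.
Our estimates involve at most two of the $d$ factors at a time, which is why
they do not depend on $d$.

\subsection{Comparison with earlier methods}

Several ideas are borrowed. Determining a Lie algebra from a regular nilpotent
element, and discarding the small cases by the monodromy at $\infty$, is Katz's
method over $\C$ \cite[Chapter 11]{Kat88}. The use of logarithms and of
products of one-parameter subgroups follows Gabber and Nori, and the lifting
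step is a form of Serre's \cite[IV-23]{Ser68}. Counting regular unipotent
elements through Borel subgroups, and reading the field of definition from the
action of a torus, are ideas of \cite{LP11}. The bound $n!$ in Proposition
\ref{prop:cover} is Friedland's bound for the multiplicative inverse eigenvalue
problem \cite{Fri75}. What we believe to be new is Proposition
\ref{prop:cover} itself and its use in Proposition \ref{prop:roots}.

\section{Local monodromy and invariant forms}

\subsection{Results of Katz}

Let $I_0$ and $I_\infty$ be the inertia groups at $0$ and $\infty$, and let
$P_\infty\le I_\infty$ be the wild inertia group. As $p\nmid n$, the covering
$x\mapsto x^n$ is tame. Hence, for $a\in\overline\F_p$, the Artin--Schreier
sheaf $\mathcal L_{\psi(nax)}$ on this covering defines a character $\psi_a$ of
$P_\infty$. The map $a\mapsto\psi_a$ is an injective homomorphism, and it stays
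injective modulo $\ell$ because the values are $p$th roots of unity. The group
$I_\infty$ permutes the $\psi_a$ through its quotient
$\mu_n=\mu_n(\overline\F_p)$, which acts on $a$ by multiplication.

\begin{proposition}[Katz]\label{prop:katz}
Assume that $p\nmid n$.
\begin{enumerate}
\item\label{k:det} We have $\det\rho=1$. If $n$ is even, $\rho$ preserves a
perfect alternating form on $\Oc_\lambda^n$.
\item\label{k:zero} The group $\rho(I_0)$ contains a unipotent element
$\tilde u$ whose reduction $u$ is regular.
\item\label{k:infty} The restriction of $\rho$ to $P_\infty$ is
$\bigoplus_{\zeta\in\mu_n}\psi_\zeta$.
\end{enumerate}
\end{proposition}

\begin{proof}
See \cite[7.4.3, 4.1.11, 4.2.1]{Kat88} for (\ref{k:det}),
\cite[7.4.1, 12.3.3]{Kat88} for (\ref{k:zero}), and \cite[10.4.5]{Kat88} for
(\ref{k:infty}).
\end{proof}

Let $V=K^n$ be the space of $\hat\rho$, and $V^{(j)}$ that of
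$g\mapsto\hat\rho(g)^{(j)}$.

\begin{lemma}\label{lem:infty}
Assume that $p\nmid n$.
\begin{enumerate}
\item\label{i:irr} The group $I_\infty$ acts irreducibly on $V$, and $P_\infty$
does not act by scalars.
\item\label{i:small} An $I_\infty$-stable subspace of $\operatorname{End}(V)$
of dimension $<n$ is centralized by $P_\infty$.
\item\label{i:twist} If $V^{(j)}$ is isomorphic on $P_\infty$ to
$\chi\otimes V$ \textup(resp.\ $\chi\otimes V^\vee$\textup) for a character
$\chi$, then $\ell^j\in\mu_n$ \textup(resp.\ $-\ell^j\in\mu_n$\textup) in
$\overline\F_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $n$ characters $\psi_\zeta$ are distinct and permuted transitively by
$I_\infty$, which gives (\ref{i:irr}). The space $\operatorname{End}(V)$ is a
sum of characters $\psi_a$, and each nontrivial one has $n$ conjugates under
$I_\infty$, which gives (\ref{i:small}). In (\ref{i:twist}), determinants give
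$\chi^n=1$, so $\chi$ is trivial on the pro-$p$ group $P_\infty$. The character
$\psi_1^{\ell^j}=\psi_{\ell^j}$ of $V^{(j)}$ is therefore some $\psi_\zeta$
(resp.\ $\psi_{-\zeta}$).
\end{proof}

\subsection{The hermitian form}

\begin{lemma}\label{lem:unitary}
If $p\nmid n$, $n$ is odd and $f$ is even, then $\rho$ preserves a perfect
hermitian form on $\Oc_\lambda^n$.
\end{lemma}

\begin{proof}
Since $\ell^{f/2}\equiv-1\pmod p$, the involution $x\mapsto\bar x$ of
$E=\Oc_\lambda[1/\ell]$ restricts to complex conjugation on $\Q(\zeta_p)$. The
Frobenius traces lie in $\Q(\zeta_p)$, so purity gives
$\tr\rho(g^{-1})=\overline{\tr\rho(g)}$ for Frobenius elements $g$. By
Chebotarev's theorem this holds for all $g$. As $\rho$ is absolutely
irreducible by Lemma \ref{lem:infty}(\ref{i:irr}), its dual and its conjugate
are isomorphic over $E$. Thus some nonzero $J\in M_n(E)$ satisfies
$\bar g^{\,t}Jg=J$ for all $g\in G_\arith$.

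Replacing $J$ by $cJ+\bar c\bar J^{\,t}$ for a suitable $c\in E$, we may take
it hermitian and still nonzero. Scaling by a power of $\ell$, we may take it
integral and nonzero modulo $\ell$. The kernel of its reduction is a proper
invariant subspace, hence zero.
\end{proof}

\section{Proof of Theorem \ref{thm:main} from Theorem \ref{thm:gen}}
\label{sec:proofmain}

\subsection{Lie algebras containing a regular nilpotent element}

In characteristic $0$ the next lemma is classical. Its second part follows from
work of Dynkin \cite{Dyn52} or from \cite[11.6]{Kat88}; we include a direct
proof for completeness.

\begin{lemma}\label{lem:lie}
The following hold for $\ell\gg_n1$.
\begin{enumerate}
\item\label{l:aut} The Lie algebras $\slf_n(K)$ and $\spf_n(K)$ are simple, and
each of their automorphisms has the form $X\mapsto AXA^{-1}$ or
$X\mapsto-AX^tA^{-1}$ with $A\in\GL_n(K)$.
\item\label{l:sub} Let $\hf\subsetneq\slf_n(K)$ be a Lie subalgebra which acts
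irreducibly on $K^n$ and contains a regular nilpotent element $N$. Then $\hf$
preserves a nondegenerate bilinear form. If $n$ is even, then $\dim\hf$ is $3$
or $n(n+1)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $n$, both assertions are first-order sentences in the language of
fields, since they quantify only over subspaces and matrices of bounded size.
By the Lefschetz principle, it suffices to prove them over $\C$. There
(\ref{l:aut}) is standard \cite[IV.6, IX.5]{Jac62}.

In (\ref{l:sub}), irreducibility makes $\hf$ semisimple, so $n\ge3$. By the
Jacobson--Morozov theorem, $N$ lies in a copy of $\slf_2$ in $\hf$. In a
suitable basis this copy is generated by
\[
N=\sum_{i=1}^{n-1}E_{i,i+1},\qquad N^-=\sum_{i=1}^{n-1}w_iE_{i+1,i},\qquad
\text{where }w_i=i(n-i).
\]
Under its action $\slf_n=V_1\oplus\dots\oplus V_{n-1}$, where $V_m$ is
irreducible of dimension $2m+1$ with highest vector $N^m$. The $V_m$ are
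pairwise non-isomorphic, so they are orthogonal for the trace form and $\hf$ is
a sum of some of them. Our $\slf_2$ preserves a nondegenerate bilinear form on
$\C^n$. As $N^m$ is skew-adjoint exactly for $m$ odd, the Lie algebra of this
form is $\kf=\bigoplus_{m\text{ odd}}V_m$. It has dimension $n(n+1)/2$ if $n$
is even.

Let $\tf$ be the space of diagonal matrices in $\hf$. Put
$a_i(D)=D_{ii}-D_{i+1,i+1}$ and
\[
C=\{1\le i\le n-1:\ a_i=a_1\text{ on }\tf\}.
\]
Taking $\tf$-weight components of $N$ and $N^-$, we see that $\hf$ contains
$e=\sum_{i\in C}E_{i,i+1}$ and $e^-=\sum_{i\in C}w_iE_{i+1,i}$. Since
$2w_i-w_{i-1}-w_{i+1}=2$, we have for $i\in C$
\[
a_i([e,e^-])=2+s_i,\qquad\text{where }s_i=\sum_{j=i\pm1,\ j\notin C}w_j.
\]
As $[e,e^-]\in\tf$, it follows that $s_i=s_1$ for all $i\in C$.

If $2\in C$, these $s_i$ all vanish, so $C=\{1,\dots,n-1\}$ and $\dim\tf=1$.
Each $V_m$ contains a nonzero diagonal matrix, so $\hf=V_1$ and we are done.

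Suppose that $2\notin C$, so that $s_i=w_2$ for $i\in C$. Let $i\in C$ with
$1<i<n-1$. Since $0<w_2<2w_1\le w_{i-1}+w_{i+1}$, exactly one neighbour $i'$ of
$i$ lies in $C$, and the other is $2$ or $n-2$. Thus $i\in\{3,n-3\}$. We have
$1<i'<n-1$ because $s_{i'}\ne0$, so the same applies to $i'$. Therefore
\[
C=\{1\},\qquad\text{or}\qquad C=\{1,n-1\},\qquad\text{or}\qquad
n\text{ is odd and }3,\,n-3\in C.
\]

To conclude, consider $X_m=(\ad N^-)^{m-1}N^m\in V_m$, which has the form
$\sum_ix_iE_{i,i+1}$. The first row gives $x_1=\pm w_2\cdots w_m\ne0$.
Reflection in the antidiagonal reverses products and fixes $N$ and $N^-$, so
$x_{n-i}=(-1)^{m-1}x_i$. We use two facts.
\begin{itemize}
\item If $V_m\subset\hf$, then $X_m\in[\tf,N]$, so $x_i=x_1$ for $i\in C$.
\item If $V_m\not\subset\hf$, then $0=\tr(e^-X_m)=\sum_{i\in C}w_ix_i$.
\end{itemize}
The second fact excludes $C=\{1\}$, as $\hf\ne\slf_n$. So $C$ contains a pair
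$i,n-i$, and the first fact gives $\hf\subset\kf$. If $n$ is even, then
$C=\{1,n-1\}$ and the second fact gives $\hf=\kf$.
\end{proof}

\subsection{The spanning hypothesis}

We now work under the hypotheses of Theorem \ref{thm:main}. Let $\Gc$ be the
group on the right of \eqref{eq:main}, for the form given by Proposition
\ref{prop:katz}(\ref{k:det}) or Lemma \ref{lem:unitary}. Then
$G_\geom\le G_\arith\le\Gc$. Note that $f$ is odd when $n$ is even. Hence
reduction maps $\Gc$ into a group $\Gb(k)$ as in Section \ref{sec:gen}, with
\[
d=[k:\F_\ell]=f/(f,2).
\]
Let $\Gamma\le\Gb(k)$ be the reduction of $G_\geom$, and put $N=\log u$, with
$u$ as in Proposition \ref{prop:katz}(\ref{k:zero}).

\begin{proposition}\label{prop:span}
The $\F_\ell$-span $L$ of the $\Gamma$-conjugates of $N$ is $\gf$.
\end{proposition}

\begin{proof}
Since $\ell>2n$, the operator $\ad N=\log\Ad(u)$ is a polynomial in $\Ad(u)$
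with coefficients in $\F_\ell$, so it preserves $L$. The same holds for the
conjugates of $N$. Thus $L$ is a Lie algebra over $\F_\ell$.

We first show that its $K$-span $\hf\subset\gf_K$ is $\gf_K$. The group
$\Gamma$ permutes the $\hf$-stable subspaces of $V$. There is at most one in
each dimension, because $N\in\hf$. They are therefore $\Gamma$-stable, and
$\hf$ is irreducible by Lemma \ref{lem:infty}(\ref{i:irr}). Suppose that
$\hf\ne\gf_K$, and apply Lemma \ref{lem:lie}(\ref{l:sub}).
\begin{itemize}
\item If $n$ is odd, $\hf$ preserves a nondegenerate bilinear form. By Schur's
lemma it is unique up to scalars, so $\Gamma$ preserves it up to a character.
Lemma \ref{lem:infty}(\ref{i:twist}) with $j=0$ gives $-1\in\mu_n$, which is
false as $n$ and $p$ are odd.
\item If $n$ is even, then $\dim\hf=3<n$. By Lemma
\ref{lem:infty}(\ref{i:small}) and Schur's lemma, $P_\infty$ acts on $V$ by
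scalars, contrary to Lemma \ref{lem:infty}(\ref{i:irr}).
\end{itemize}

Under \eqref{eq:twist}, $L\otimes_{\F_\ell}K$ is thus a subalgebra of
$(\gf_K)^d$ which maps onto each simple factor. Suppose that it is proper. By
the lemma of Goursat and Ribet \cite{Rib76}, its image in some pair of factors
is the graph of an automorphism. Undoing the smaller of the two twists, we find
$0<j<d$ and an automorphism $\varphi$ of $\gf_K$ such that
$X^{(j)}=\varphi(X)$ for all $X\in L$. As $L$ is $\Gamma$-stable and spans
$\gf_K$, this implies
\[
\Ad(\gamma^{(j)})\circ\varphi=\varphi\circ\Ad(\gamma)\qquad(\gamma\in\Gamma).
\]
By Lemma \ref{lem:lie}(\ref{l:aut}) and Schur's lemma, $V^{(j)}$ is a twist of
$V$ or $V^\vee$ by a character of $\Gamma$. Lemma
\ref{lem:infty}(\ref{i:twist}) gives $\ell^{2jn}\equiv1\pmod p$, that is,
$f\mid2jn$. Since $(f,n)=1$, we get $d\mid j$, a contradiction.
\end{proof}

\subsection{Conclusion}

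By Proposition \ref{prop:span} and Theorem \ref{thm:gen}, we have
$\Gamma=\Gb(k)$. This proves the assertion about $\hat\rho$.

For $m\ge1$, let $\Gc_m$ be the kernel of reduction modulo $\ell^m$ on $\Gc$.
We have just seen that $G_\geom$ maps onto $\Gc/\Gc_1$. The map
$1+\ell^mX\mapsto X\bmod\ell$ embeds $\Gc_m/\Gc_{m+1}$ in the additive group of
$\gf$. For $g\in G_\geom$, we have
\[
g\tilde u^{\ell^m}g^{-1}\equiv1+\ell^m\,g(\log\tilde u)g^{-1}
\pmod{\ell^{m+1}},
\]
so the image of $G_\geom\cap\Gc_m$ contains $L=\gf$. By induction, $G_\geom$
maps onto every $\Gc/\Gc_m$. Being closed, it equals $\Gc$, and so does
$G_\arith$. \qed

\section{Proof of the generation Theorem \ref{thm:gen}}\label{sec:proofgen}

Let $\Gamma$ and $u$ be as in Theorem \ref{thm:gen}, with $\ell\gg_n1$.

\subsection{The triangular subgroup}

The element $u$ fixes a single complete flag. It therefore lies in a single
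Borel subgroup $\Bb$ of $\Gb$, which must be defined over $k$. Let $\Ub$ be the
unipotent radical of $\Bb$, let $\nf$ be its Lie algebra over $k$, and put
$B=\Gamma\cap\Bb(k)$ and $U=\Gamma\cap\Ub(k)$. For any maximal $k$-torus $\Tb$
of $\Bb$, the group $\Tb(k)$ is a Hall $\ell'$-subgroup of the solvable group
$\Bb(k)$. By P.~Hall's theorem, we can thus choose $\Tb$ so that
\[
B=U\rtimes T\qquad\text{with }T\le\Tb(k).
\]
After a change of basis by an element of $\Gb(K)$, the groups $\Bb(K)$ and
$\Tb(K)$ consist of the upper triangular and the diagonal matrices in $\Gb(K)$.
The isomorphism \eqref{eq:twist} then applies to both $\gf$ and $\nf$. The
simple roots are $\alpha_i(t)=t_i/t_{i+1}$ for $1\le i\le r$, where $r=n/2$ for
$\Symp_n$ and $r=n-1$ otherwise.

\subsection{Products of unipotent and diagonal elements}

Let $R$ be the set of regular unipotent elements of $\Gamma$.

\begin{proposition}\label{prop:cover}
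The set $RT=\{vt:v\in R,\ t\in T\}$ has at least $|\Gamma|/(2\cdot n!)$
elements.
\end{proposition}

\begin{proof}
An element of $U$ is regular if and only if its $n-1$ superdiagonal entries are
nonzero. Each of these entries is a homomorphism $U\to K$ which is nonzero at
$u$, so its kernel has index at least $\ell$. Hence
$|R\cap U|\ge(1-n/\ell)|U|$. A regular unipotent element fixes only one
complete flag, so the sets $\gamma(R\cap U)\gamma^{-1}$, for
$\gamma\in\Gamma/B$, are disjoint. Therefore
\[
|R|\ge(1-n/\ell)\,|\Gamma|/|T|.
\]

Let $R'\subset R$ consist of the elements whose principal minors are all
nonzero. The sets $\{v^s:s\in\F_\ell^\times\}$ partition $R$. The product of
the principal minors of $v^s=\exp(s\log v)$ is a polynomial in $s$ of degree
$O_n(1)$, equal to $1$ at $s=0$. So each of these sets has only $O_n(1)$
elements outside $R'$, and $|R'|\,|T|\ge|\Gamma|/2$ for $\ell\gg_n1$.

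It remains to show that each $g\in R'T$ can be written as $vt$, with $v\in R'$
and $t\in T$, in at most $n!$ ways. The principal minors $g_I$ of $g$ are
nonzero, since $T$ is diagonal. If $g=vt$ and $t^{-1}=\diag(x_1,\dots,x_n)$,
then $gt^{-1}$ is unipotent, and its characteristic polynomial gives
\[
\sum_{|I|=m}g_I\prod_{i\in I}x_i=\binom nm\qquad(1\le m\le n).
\]
The left-hand sides are forms of degrees $1,\dots,n$. They have no common zero
$x\ne0$: if $x$ has support $I$, the form of degree $|I|$ has exactly one
nonzero term. The corresponding hypersurfaces of $\mathbb P^n$ thus have no
common point at infinity. Their intersection is therefore finite, and it has at
most $n!$ points by B\'ezout's theorem.
\end{proof}

\subsection{Hypersurfaces contain few elements}

Put $\Hb_0=\Gb(K)$, and let $\iota_0:\Gamma\to\Hb_0$ be the inclusion. For
$0<j<d$, put $\Hb_j=\Gb(K)^2$ and $\iota_j(\gamma)=(\gamma,\gamma^{(j)})$.

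\begin{lemma}\label{lem:escape}
Let $0\le j<d$, and let $F$ be a polynomial of degree $D$ in the matrix entries
which does not vanish identically on $\Hb_j$. Then $F(\iota_j(\gamma))=0$ for
at most $2n^3D\,|\Gamma|/\ell$ elements $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
By the spanning hypothesis and \eqref{eq:twist}, there are $\Gamma$-conjugates
$u_1,\dots,u_m$ of $u$ such that the $N_i=\log\iota_j(u_i)$ form a basis of the
Lie algebra of $\Hb_j$. Here $m\le2n^2$. The map
\[
\Phi:K^m\to\Hb_j,\qquad s\mapsto\exp(s_1N_1)\cdots\exp(s_mN_m)
\]
has bijective differential at $0$, and $\Hb_j$ is connected, so $\Phi$ is
dominant. For each $\gamma\in\Gamma$, the polynomial
$F(\iota_j(\gamma)\Phi(s))$ is therefore nonzero, of degree at most $2n^3D$. By
the Schwartz--Zippel lemma, it vanishes on a proportion at most $2n^3D/\ell$ of
$\F_\ell^m$. On the other hand, for fixed $s\in\F_\ell^m$ we have
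$\Phi(s)\in\iota_j(\Gamma)$, so $\iota_j(\gamma)\Phi(s)$ runs once through
$\iota_j(\Gamma)$ as $\gamma$ varies. Counting the zeros $(\gamma,s)$ in these
two ways gives the result.
\end{proof}

\subsection{Separation of the simple roots}

\begin{proposition}\label{prop:roots}
The $rd$ characters $\alpha_i^{\ell^j}$ of $T$, for $1\le i\le r$ and
$0\le j<d$, are distinct.
\end{proposition}

\begin{proof}
Suppose not. As $x\mapsto x^\ell$ is injective on $K$, we then have
$\alpha_i=\alpha_{i'}^{\ell^j}$ on $T$ for some $0\le j<d$, with $i\ne i'$ if
$j=0$. Hence $\iota_j(T)$ lies in the group
\[
\Sbf=
\begin{cases}
\{t\in\Tb(K):\alpha_i(t)=\alpha_{i'}(t)\}&:j=0,\\
\{(t,t')\in\Tb(K)^2:\alpha_i(t)=\alpha_{i'}(t')\}&:j>0,
\end{cases}
\]
whose dimension is less than the rank of $\Hb_j$. The unipotent elements of
$\Hb_j$ form a subvariety whose codimension is this rank
\cite[4.2]{Hum95}. So the variety
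\[
W=\{(h,t)\in\Hb_j\times\Sbf:(ht-1)^n=0\}
\]
has dimension less than $\dim\Hb_j$. The closure $Z$ of its first projection is
thus a proper subvariety of $\Hb_j$, and it contains $\iota_j(RT)$.

The variety $W$ is defined by $O_n(1)$ equations of degree $O_n(1)$; the
exponent $\ell^j$ does not appear in them. By B\'ezout's inequality, $W$ and
$Z$ have degree $O_n(1)$, so $Z$ is cut out by polynomials of degree $O_n(1)$
(see \cite[Section 2]{Hei83}). One of them does not vanish identically on
$\Hb_j$. Lemma \ref{lem:escape} gives $|RT|=O_n(|\Gamma|/\ell)$, which
contradicts Proposition \ref{prop:cover} for $\ell\gg_n1$.
\end{proof}

\subsection{Conclusion}

The logarithm is a bijection $\Ub(k)\to\nf$. Since the nilpotency class is less
than $\ell$, it takes subgroups to Lie subalgebras over $\F_\ell$, by the
Lazard correspondence \cite{Laz54}. Let $\uf=\log U$. By \eqref{eq:twist},
$\uf\otimes_{\F_\ell}K$ is a $T$-stable subalgebra of $(\nf_K)^d$.

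The first $r$ superdiagonal entries of each factor identify the abelianization
of $(\nf_K)^d$ with $K^{rd}$. The group $T$ acts on these coordinates by the
characters $\alpha_i^{\ell^j}$, which are distinct by Proposition
\ref{prop:roots}. So the image of $\uf\otimes_{\F_\ell}K$ in $K^{rd}$ is a
coordinate subspace. It contains the image of $\log u$, which has no zero
coordinate as $u$ is regular, so it is all of $K^{rd}$. A subalgebra of a
nilpotent Lie algebra that maps onto the abelianization is the whole algebra.
Hence $\uf=\nf$, that is, $\Ub(k)\le\Gamma$.

Finally, apply Lemma \ref{lem:escape} with $j=0$ to the product of the lower
left corner minors, which is nonzero at an antidiagonal element of $\Gb(K)$. We
obtain $\gamma\in\Gamma$ taking the standard flag to a transverse one, so that
$\gamma\Bb\gamma^{-1}$ is opposite to $\Bb$. For each of $\SL_n$, $\Symp_n$ and
$\SU_n$ over a finite field $k$, the $k$-points of the unipotent radicals of
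two opposite Borel $k$-subgroups generate $\Gb(k)$
\cite[Sections 3 and 11]{Ste68}. As $\Gamma$ contains $\Ub(k)$ and
$\gamma\Ub(k)\gamma^{-1}$, we conclude that $\Gamma=\Gb(k)$. \qed

\end{document}
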